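\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\hilb}{{\mathfrak H}_{d,g,r}}
\newcommand{\lra}{\longrightarrow}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{pf}{\noindent{\sc Proof:}}{\hfill$\Box$\bigskip}

\begin{document}

\begin{center}
{\bf Complete isotrivial families of smooth curves in projective space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip.2in
\noindent
{\bf Abstract:} {\em Chang and Ran proved that a complete family of smooth
curves of genus $g\geq 2$ in $\pr^r$ has dimension at most $r-2$. For
$r=3,4$ this value is attained by isotrivial families of non-degenerate
curves. We show that for $r\geq 15$ the largest dimension of such a family
is exactly $r-3$.}

\begin{center}
{\bf Notation and conventions}
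\end{center}
\noindent
We work over $\mathbb C$, and $g\geq 2$ throughout. Classes are taken in
rational cohomology.\\
$\hilb$ : Hilbert scheme of smooth connected non-degenerate curves in
$\pr^r$ with degree $d$ and genus $g$.\\
${\mathfrak M}_g$ : Moduli space of smooth curves of genus $g$.\\
$J^d(C)$ : Variety of line bundles of degree $d$ on the curve $C$.\\
{\em Span} of a curve in $\pr^r$ : Dimension of the smallest linear space
containing it.\\
{\em Complete family} : Irreducible closed subvariety of the Hilbert scheme
of $\pr^r$, all of whose points are smooth connected curves. It is
{\em isotrivial} if these curves are isomorphic to one another.

\section{Introduction}

How large can a complete subvariety of $\hilb$ be? Chang and Ran studied
this problem in \cite{CR1}, \cite{CR2} and obtained the upper bound $r-2$.
Their method, which applies to immersed curves as well, was extended by
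Tseng \cite{T}. On the other hand, a dimension count produces examples of
dimension $r-3$. What has to be decided is whether the one remaining
dimension occurs.

For $r=3$ this is the question of the existence of a complete curve in the
Hilbert scheme of smooth non-degenerate space curves, see
\cite[p.~57]{HaM}. Benoist \cite{B} found such curves, by varying the
embedding of a fixed curve of genus $2$. For $r=4$ the bound is attained as
well: take the translates of a smooth quadric section of a
Horrocks--Mumford abelian surface \cite{HoM}. For $r\geq5$ we know of no
earlier example, and of no earlier improvement of the bound.

Both examples are isotrivial, and it is the isotrivial problem that we
treat here. We show that for $r\geq15$ the answer is $r-3$, the upper bound
being valid in every degree and every genus $g\geq2$. In the
Brill--Noether range the upper bound holds already for $r\geq11$. The
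precise statement is Theorem \ref{main}. We do not settle the problem for
non-isotrivial families, nor in general for $5\leq r\leq14$.

Let $T$ be an isotrivial complete family of dimension $n$, whose members
have degree $d$ and are isomorphic to a curve $C$ of genus $g$. The scheme
of isomorphisms from $C$ to the members of $T$ is finite over $T$, see
\cite[Theorem 1.11]{DM}. Let $\Lambda$ be a projective desingularization of
one of its components which dominates $T$. We obtain a diagram
\[
\begin{array}{ccccc}
C\times\Lambda & \stackrel{h}{\lra} & \pr^r & & \\[2pt]
{\scriptstyle q}\big\downarrow & & & & \\[2pt]
\Lambda & \stackrel{u}{\lra} & J^d(C) & &
\end{array}
\]
in which every $h_t=h(\,\cdot\,,t)$ is an embedding and $u(t)$ is the line
bundle $L_t=h_t^*{\cal O}(1)$. Let $H=c_1(h^*{\cal O}(1))$. The variety
$\Lambda$ carries two nef divisor classes:
\begin{tabbing}
nn \= \kill
\> $\beta$ = the restriction of $H$ to $\{x\}\times\Lambda$, for any $x\in C$,\\
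\> $\theta$ = the pull back by $u$ of the class of the theta divisor.
\end{tabbing}
When $n=r-2$, the absence of double points gives a relation among the
intersection numbers of $\beta$ and $\theta$. Suitably normalized, it does
not involve $r$ (Section 2). The general position of the points of a
hyperplane section gives an inequality between $\beta$ and $\theta$, which
becomes stronger as the span grows (Section 3). In Section 4 we show that
the two are incompatible.

\section{Chern class calculations}

The following standard facts will be needed.
\begin{enumerate}
\item Let $\eta$ be the class of $\{x\}\times\Lambda$. Then
$H=d\eta+\gamma+\beta$, where $\gamma\in H^1(C)\otimes H^1(\Lambda)$ and
\[
\eta^2=\eta\gamma=0,\qquad \gamma^2=-2\eta\theta .
\]
This is the formula for the class of a Poincar\'e bundle
\cite[VIII \S2]{ACGH}, since $h^*{\cal O}(1)$ differs from the pull back of
such a bundle by a line bundle from $\Lambda$.
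\item If a curve has span at least $s\geq2$, then any $s$ points of a
general hyperplane section are linearly independent \cite[III \S1]{ACGH}.
\item If a curve of degree $d$ and genus $g$ has span at least $s\geq2$,
then $d\geq s$ and
\begin{equation}\label{cast}
g\leq\frac{(2d-s-1)^2}{8(s-1)}.
\end{equation}
Indeed, Castelnuovo's bound \cite[III \S2]{ACGH} for a general projection
to $\pr^s$ reads $g\leq\frac{\mu}{2}\,(2d-s-1-\mu(s-1))$ with
$\mu=\lfloor\frac{d-1}{s-1}\rfloor$, and (\ref{cast}) is the maximum of the
right hand side over real $\mu$.
\item Intersection numbers of nef divisor classes are non-negative.
\item Let $M$ be a globally generated bundle of rank $\dim Y-1$ on a smooth
projective variety $Y$, and let $Y'\subset Y$ be a proper closed subset. By
Bertini's theorem, a general section of $M$ vanishes on a smooth curve,
possibly empty or disconnected, which represents the top Chern class of $M$
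and has no component in $Y'$.
\end{enumerate}

\begin{lem}\label{big}
We have $\beta^n>0$.
\end{lem}
\begin{pf}
Choose distinct points $x_0,\dots,x_{2d}$ of $C$. If $h_t$ and $h_{t'}$
agree at these points then they are equal, because the $2\times2$ minors
formed from their coordinates are sections of a line bundle of degree $2d$.
Hence the map $t\mapsto(h_t(x_0),\dots,h_t(x_{2d}))$ from $\Lambda$ to
$(\pr^r)^{2d+1}$ is generically finite. It pulls back an ample class to
$(2d+1)\beta$.
\end{pf}

We can therefore define the non-negative rational numbers
\[
e_i=\binom{n}{i}\frac{\theta^i\beta^{n-i}}{\beta^n}\quad(0\leq i\leq n),
\qquad e_i=0\quad(i>n).
\]
By 1.\ above,
$H^i=\beta^i+i\beta^{i-1}(d\eta+\gamma)-i(i-1)\beta^{i-2}\eta\theta$, so that
\begin{equation}\label{push}
q_*H^i=i\,\bigl(d\beta^{i-1}-(i-1)\theta\beta^{i-2}\bigr),\qquad
q_*(H^i\eta)=\beta^i .
\end{equation}
In particular $H^{n+1}=(n+1)(d-e_1)\beta^n$. Since $H$ is nef, we have
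\begin{equation}\label{m}
m\stackrel{\rm def}{=}d-e_1\geq0 .
\end{equation}

Let $Y=C\times C\times\Lambda$, with projection $p:Y\lra\Lambda$. Denote by
$H_1,H_2$ the two pull backs of $H$, and by $\Delta\cong C\times\Lambda$
the diagonal. Let $S$ be the rank two bundle on $Y$ whose fiber at
$(x,y,t)$ is $H^0(L_t|_{x+y})$. Restriction from $x+y$ to $x$ shows that
its Chern roots are $H_1$ and $H_2-\Delta$. Because each $h_t$ is an
embedding, the coordinates of $\pr^r$ define a surjection
${\cal O}_Y^{\,r+1}\lra S$. We let $M$ be the dual of its kernel. This is a
globally generated bundle of rank $r-1$.

\begin{lem}\label{chern}
For every $l\geq0$, the class $p_*c_{l+2}(M)$ is equal to
\[
\binom{l+3}{3}\left[\bigl(d(d-3)-(2g-2)\bigr)\beta^l
-l(d-3)\,\theta\beta^{l-1}+\frac{l(l-1)}{5}\,\theta^2\beta^{l-2}\right].
\]
\end{lem}
\begin{pf}
From $c(M)=c(S^{\vee})^{-1}$ we get
$c_{l+2}(M)=\sum_{i+j=l+2}H_1^i(H_2-\Delta)^j$. The restriction of
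$-\Delta$ to $\Delta$ is $\omega=(2g-2)\eta$. Therefore
\[
p_*c_{l+2}(M)=\sum_{i+j=l+2}q_*H^i\cdot q_*H^j
\;-\sum_{i+a+b=l+1}q_*\bigl(H^{i+a}(H+\omega)^b\bigr).
\]
For the first sum we use (\ref{push}) and the identities
\[
\sum_{i+j=l+2}ij=\binom{l+3}{3},\qquad
\sum_{i+j=l+2}i(i-1)j(j-1)=4\binom{l+3}{5}=\binom{l+3}{3}\frac{l(l-1)}{5}.
\]
They give
\[
\binom{l+3}{3}\left[d^2\beta^l-ld\,\theta\beta^{l-1}
+\frac{l(l-1)}{5}\,\theta^2\beta^{l-2}\right].
\]
The second sum has $\binom{l+3}{2}$ terms, and the exponents $b$ add up to
$\binom{l+3}{3}$. As $\omega^2=0$, it equals
\begin{multline*}
\binom{l+3}{2}q_*H^{l+1}+\binom{l+3}{3}q_*(H^l\omega)\\
=\binom{l+3}{3}\Bigl[3d\beta^l-3l\,\theta\beta^{l-1}+(2g-2)\beta^l\Bigr].
\end{multline*}
The lemma follows by subtraction.
\end{pf}

\begin{lem}\label{relation}
If $n=r-2$, then
\[
(d-3)\,m+\frac25\,e_2=2g-2 .
\]
\end{lem}
\begin{pf}
The bundle $M$ has rank $n+1$, so $c_{n+2}(M)=0$. Take $l=n$ in Lemma
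\ref{chern} and divide by $\binom{n+3}{3}\beta^n$.
\end{pf}

\begin{rem}
{\rm This is a relative double point formula. The use of such Chern class
relations for complete families goes back to Chang and Ran. In Benoist's
example $d=5$, $e_1=4$ and $e_2=0$. For the translates of a curve on a
Horrocks--Mumford surface, $m=0$ and $e_2=5(g-1)$.}
\end{rem}

\section{Hyperplane sections}

The next lemma applies Castelnuovo's general position method to a one
parameter family. The family need not be isotrivial.

\begin{lem}\label{slope}
Let $f:X\lra B$ be a smooth projective family of connected curves over a
smooth projective curve, with relative canonical class $\omega$. Let
$X\lra\pr^r$ be a morphism which embeds each fiber with degree $d$, and let
$H$ be the pull back of the hyperplane class. If some fiber has span at
least $s\geq2$, then
\[
(s-1)\,H\cdot\omega\leq(2d-s-1)\,H^2 .
\]
\end{lem}
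\begin{pf}
Let $X_0$ be a fiber of span at least $s$, and let $D$ be the inverse image
of a general hyperplane. The hyperplanes containing a given fiber have
codimension at least two, so $D$ contains no fiber. Moreover $D$ meets
$X_0$ in $d$ distinct points, any $s$ of which are independent.

A finite base change multiplies both sides of the inequality by its degree.
We may thus assume that $D=\sigma_1+\dots+\sigma_d$ is a sum of distinct
sections of $f$. By adjunction $\sigma_i^2=-\omega\cdot\sigma_i$, whence
\begin{equation}\label{sums}
\sum_iH\cdot\sigma_i=H^2,\qquad
2\sum_{i<j}\sigma_i\cdot\sigma_j=H^2+H\cdot\omega .
\end{equation}
For a set $I$ of $s$ indices put $D_I=\sum_{i\in I}\sigma_i$ and
$E_I=f_*{\cal O}_{D_I}(D)$. This is a vector bundle of rank $s$ on $B$.
Adding the sections one at a time, we obtain a filtration of $E_I$ with
quotients
${\cal O}_{\sigma_j}(D-\sum_{i\in I,\,i<j}\sigma_i)$, $j\in I$. The
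coordinates of $\pr^r$ are global sections of $E_I$, and they generate it
at the point below $X_0$. So $\det E_I$ has a non-zero section, and
\[
0\leq\deg E_I=\sum_{i\in I}H\cdot\sigma_i
-\sum_{i,j\in I,\;i<j}\sigma_i\cdot\sigma_j .
\]
We now average over all $I$. By (\ref{sums}) the result is
\[
0\leq\frac{s}{d}\,H^2-\frac{s(s-1)}{2d(d-1)}\,(H^2+H\cdot\omega),
\]
which is the stated inequality.
\end{pf}

We return to the family over $\Lambda$. Let $s\geq2$ be such that some
member has span at least $s$. The points $t$ for which $h_t(C)$ has span at
least $s$ form a non-empty open set $U_s\subset\Lambda$. We put
\[
w=2d-s-1,\qquad \epsilon=\frac{(g-1)(s-1)}{w},\qquad
\psi=(d-\epsilon)\beta-\theta .
\]
By (\ref{cast}) and $w<2d$ we have
\begin{equation}\label{eps}
0<\epsilon<\frac{w}{8}<\frac d4,\qquad d-\epsilon>\frac{3w}{8}.
\end{equation}

\begin{lem}\label{nef}
The class $\psi$ has non-negative degree on every irreducible curve in
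$\Lambda$ which meets $U_s$. In particular, it is nef if $U_s=\Lambda$.
\end{lem}
\begin{pf}
Let $B$ be the normalization of the curve. On $C\times B$, formula
(\ref{push}) gives $H^2=2(d\beta-\theta)\cdot B$ and
$H\cdot\omega=(2g-2)\,\beta\cdot B$. Lemma \ref{slope} then says that
$\epsilon\,\beta\cdot B\leq(d\beta-\theta)\cdot B$.
\end{pf}

\section{The dimension of the families}

We first compare Lemmas \ref{relation} and \ref{nef} when every member has
large span.

\begin{lem}\label{all}
Suppose that $n=r-2$ and that every member has span at least $s\geq5$. Then
\[
(s-1)(d-\epsilon)\leq5w .
\]
\end{lem}
\begin{pf}
Put $c=d-\epsilon>0$. By Lemma \ref{nef}, $c\beta=\theta+\psi$ is a sum of
two nef classes. Hence the numbers
\[
\pi_i=\binom ni\frac{\theta^i\psi^{n-i}}{c^n\beta^n},\qquad 0\leq i\leq n,
\]
are non-negative. By the binomial theorem,
\[
\sum_i\pi_i=1,\qquad \sum_i i\,\pi_i=\frac{e_1}{c},\qquad
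\sum_i\binom i2\pi_i=\frac{e_2}{c^2}.
\]
For every integer $i$ we have $\binom i2-i+1=\frac12(i-1)(i-2)\geq0$.
Multiplying by $\pi_i$ and summing, we find
\[
e_2\geq c\,(e_1-c)=c\,(\epsilon-m).
\]
We substitute this in Lemma \ref{relation}:
\[
2g-2\;\geq\;\frac25\,c\,\epsilon+\Bigl(d-3-\frac25\,c\Bigr)m
\;\geq\;\frac25\,c\,\epsilon .
\]
The last step uses (\ref{m}), $c<d$ and $d\geq5$. Since
$\epsilon=(g-1)(s-1)/w$, division by $g-1$ gives the lemma.
\end{pf}

If only the general member has large span, then Lemma \ref{nef} no longer
shows that $\psi$ is nef. We can still evaluate $\psi$ on a moving curve.
The one we use consists of the secant lines through a general point of
$\pr^r$.

\begin{lem}\label{one}
If $n=r-2$, then every member has span at most $18$.
\end{lem}
\begin{pf}
Suppose not, and take $s=19$. Then $d\geq19$, and $k=2g-2$ satisfies
$k<d(d-3)$ by (\ref{cast}). The bundle $M$ has rank $n+1=\dim Y-1$. By 5.\
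of Section 2, the class $c_{n+1}(M)$ is represented by a curve all of whose
components meet $p^{-1}(U_s)$. Let
\[
\zeta=\frac{n}{\binom{n+2}{3}\,\beta^n}\;p_*c_{n+1}(M).
\]
Lemma \ref{nef} gives $\psi\cdot\zeta\geq0$. By Lemma \ref{chern} with
$l=n-1$,
\begin{align*}
\beta\cdot\zeta&=n\bigl(d(d-3)-k\bigr)-(n-1)(d-3)e_1+\tfrac25(n-2)e_2,\\
\theta\cdot\zeta&=\bigl(d(d-3)-k\bigr)e_1-2(d-3)e_2+\tfrac65\,e_3 .
\end{align*}
Lemma \ref{relation} says that $d(d-3)-k=(d-3)e_1-\frac25e_2$. This shows
that $e_1>0$, and it reduces the first line to
$\beta\cdot\zeta=(d-3)e_1-\frac45e_2$. Since $e_3\geq0$, the inequality
$(d-\epsilon)\,\beta\cdot\zeta\geq\theta\cdot\zeta$ implies
\begin{equation}\label{zeta}
\bigl(\epsilon(d-3)-k\bigr)\,e_1\leq\tfrac25\,e_2\,(3d-15+2\epsilon).
\end{equation}
By Lemma \ref{relation}, (\ref{m}) and $k<d(d-3)$ we also have
\[
\tfrac25\,e_2=k-(d-3)m\leq k-\frac kd\,m=\frac kd\,e_1 .
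\]
Insert this in (\ref{zeta}) and cancel $e_1$. Using (\ref{eps}), we obtain
\[
\epsilon\,d(d-3)\leq k\,(4d-15+2\epsilon)<\tfrac92\,kd .
\]
But $\epsilon=\dfrac{9k}{2(d-10)}$, so this says that $d-3<d-10$, a
contradiction.
\end{pf}

The lower bound is well known, and we include it for completeness. The two
codimension counts can also be found in \cite[\S3]{K}.

\begin{lem}\label{examples}
Let $r\geq3$ and $d\geq\max(2g+1,\,g+2r-3)$. Every fiber of the map
$\hilb\lra{\mathfrak M}_g$ contains a complete subvariety of dimension
$r-3$.
\end{lem}
\begin{pf}
Fix $C$ and $L\in J^d(C)$. The bundle $L$ is very ample and
$h^0(L)=d-g+1$. Let $P$ be the projective space of $(r+1)$-tuples of
sections of $L$. The linearly dependent tuples have codimension
$d-g-r+1\geq r-2$ in $P$. For an effective divisor $D$ of degree two, the
tuples which fail to span $H^0(L|_D)$ have codimension $r$. As $D$ depends
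on two parameters, the tuples which do not define an embedding of degree
$d$ form a closed set of codimension at least $r-2$. A general linear
subspace of dimension $r-3$ misses both loci. It maps to $\hilb$, with
finite fibers because $C$ has finitely many automorphisms.
\end{pf}

Putting the lemmas together, we arrive at the main result.

\begin{theor}\label{main}
Let $T$ be an isotrivial complete family of smooth curves of degree $d$ and
genus $g\geq2$ in $\pr^r$. Then $\dim T\leq r-3$ in each of the following
cases:
\begin{enumerate}
\item every member has span at least $15$;
\item every member has span at least $11$, and $5g<6d-31$;
\item some member has span at least $19$.
\end{enumerate}
In particular, for every $g\geq2$ and $r\geq15$, the largest dimension of
an isotrivial complete family of smooth non-degenerate curves of genus $g$
in $\pr^r$ is $r-3$.
\end{theor}
\begin{pf}
Assume that $\dim T\geq r-2$. Through any point of $T$ there passes an
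irreducible closed subvariety of dimension $r-2$, so we may suppose that
$n=r-2$. Case 3 is then excluded by Lemma \ref{one}.

In case 1, Lemma \ref{all} with $s=15$ gives $14(d-\epsilon)\leq5w$,
whereas $14(d-\epsilon)>\frac{21}{4}w$ by (\ref{eps}).

In case 2, take $s=11$, so that $w=2d-12$. Lemma \ref{all} gives
$\epsilon\geq6$, that is $5g\geq6d-31$, contrary to the hypothesis.

The last assertion follows from case 1 and Lemma \ref{examples}.
\end{pf}

\begin{rem}
{\rm If $r\geq11$ and the Brill--Noether number $g-(r+1)(g-d+r)$ is
non-negative, then $g\leq\frac{12}{11}(d-11)$, and case 2 applies to the
isotrivial families in $\hilb$. Hence, for $r\geq11$ and
$d\geq\max(2g+1,\,g+2r-3)$, the largest complete subvarieties of each fiber
of $\hilb\lra{\mathfrak M}_g$ have dimension exactly $r-3$. For $g=2$ the
same is true of $\hilb$ itself, because ${\mathfrak M}_2$ is affine
\cite{I}.}
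\end{rem}

\begin{rem}
{\rm A hypothesis on the span is necessary, however large $r$ is. For
$s=2,3,4$ there is an isotrivial complete family of dimension $s-2$ of
non-degenerate curves in $\pr^s$: a single plane quartic, and the two
examples of Section 1. Multiplication by the non-zero polynomials of degree
at most $r-s$ in one variable gives a family of linear embeddings
$\pr^s\lra\pr^r$ parametrized by $\pr^{r-s}$. Compose the two families. The
new class $\beta$ is the sum of the old one and the hyperplane class of
$\pr^{r-s}$, so $\beta^{r-2}>0$. We obtain an isotrivial complete family of
dimension $r-2$ whose members have span $s$. Thus the numbers $15$ and $19$
in Theorem \ref{main} cannot be replaced by $4$. We do not know whether
they can be replaced by $5$.}
\end{rem}

\begin{rem}
{\rm Lemma \ref{slope} and the vanishing of $c_r(M)$ hold for all complete
families. Isotriviality enters through (\ref{push}), which expresses all
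the direct images in terms of two nef classes. We have no substitute for
this when the moduli vary. For $r=3$, the existence of a non-isotrivial
complete family is the question left open in \cite{B}.}
\end{rem}

\end{document}
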